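\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\bU}{\overline U}
\newcommand{\bv}{\bar v}
\newcommand{\bu}{\bar u}

\title[Inflow problem with waves of arbitrary strengths]{Stability of Boundary Layer, Rarefaction and Shock of Arbitrary Strengths for the Inflow Problem of the 1D Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{inflow problem; barotropic Navier--Stokes equations; strong shock; composite wave; large data}

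\begin{document}

\begin{abstract}
For the inflow problem of the one-dimensional barotropic Navier--Stokes equations, Han, Kang, Kim, Kim and Oh proved that the superposition of a boundary layer, a 1-rarefaction and a viscous 2-shock is asymptotically stable when the rarefaction, the shock and the perturbation are all small. We prove stability under small $H^1$ perturbations with no restriction on the strength of any of the three waves. The proof also gives the stability on the whole line of a rarefaction and a shock of arbitrary strengths. Its main tool is an energy built from the two fluxes in the frame of the shock, which we join to the relative entropy at a fixed distance from the shock. We also prove convergence for arbitrarily large data, with any boundary layer of the type considered and any rarefaction, when the shock is weak in terms of the size of the data.
\end{abstract}

\maketitle
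\tableofcontents

\section{Introduction}
A viscous barotropic gas with density $n$ and velocity $u$ fills the half-line $\tilde x>0$ and is injected at its end:
\[
n_t+(nu)_{\tilde x}=0,\qquad (nu)_t+(nu^2+n^\gamma)_{\tilde x}=u_{\tilde x\tilde x},\qquad (n,u)(t,0)=(n_-,u_-),
\]
where $\gamma>1$ and $n_-,u_->0$. Put $v=1/n$, $p(v)=v^{-\gamma}$ and $s=u_-/v_-$. In the Lagrangian mass coordinate $x$ the gas occupies $x>-st$. With $\xi=x+st$ and $D_t=\partial_t+s\partial_\xi$, the problem for $U=(v,u)$ is
\begin{equation}\label{NS}
\begin{aligned}
&D_tv-u_\xi=0,\qquad D_tu+p(v)_\xi=\Big(\frac{u_\xi}{v}\Big)_\xi,\qquad t>0,\ \xi>0,\\
&U(t,0)=U_-,\qquad U(t,\infty)=U_+,\qquad U(0,\cdot)=U_0 .
\end{aligned}
\end{equation}
We always assume that $U_0-U_+\in H^1(\R_+)$, $U_0(0)=U_-$ and $\inf v_0>0$. Let $\lambda(v)=\sqrt{-p'(v)}$. A state with $u>0$ is subsonic, transonic or supersonic according as $u/v$ is less than, equal to or greater than $\lambda(v)$.

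The expected asymptotic states of \eqref{NS} were classified by Matsumura \cite{M01}. We call $(U_-,U_*,U^*,U_+)$ an \emph{admissible pattern} if the following three conditions hold.

\smallskip
\noindent(i) \emph{Boundary layer.} Either $U_*=U_-$, or $v_*>v_-$, $u_*=sv_*$ and $\lambda(v_*)\ge s$. The layer $U^{BL}(\xi)$ is the stationary solution given by
\begin{equation}\label{BL}
u^{BL}=sv^{BL},\qquad s\frac{v^{BL}_\xi}{v^{BL}}=p(v^{BL})-p(v_*)+s^2(v^{BL}-v_*),\qquad v^{BL}(0)=v_-.
\end{equation}

\noindent(ii) \emph{1-rarefaction.} Either $U^*=U_*$, or $v^*>v_*$, $u^*=u_*+\int_{v_*}^{v^*}\lambda$ and $\lambda(v_*)\le s$. Put $w_*=s-\lambda(v_*)$ and $w^*=s-\lambda(v^*)$. The rarefaction $U^r(\xi/t)$ is given by
\[
s-\lambda(v^r)=\min\{w^*,\max\{w_*,\xi/t\}\},\qquad u^r=u_*+\int_{v_*}^{v^r}\lambda .
\]

\noindent(iii) \emph{2-shock.} We have $\delta:=v_+-v^*>0$ and $u_+=u^*-\sigma\delta$, where $\sigma=\sqrt{(p(v^*)-p(v_+))/\delta}$. The viscous shock $U^S(x-\sigma t)$ is given by $v^S(0)=(v^*+v_+)/2$ and
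\begin{equation}\label{shock}
u^S=u^*-\sigma(v^S-v^*),\qquad \sigma\frac{(v^S)'}{v^S}=g(v^S),\qquad g(v):=p(v^*)-p(v)-\sigma^2(v-v^*).
\end{equation}

If all three waves are present, then $U_-$ is subsonic, $U_*$ is transonic and the layer is degenerate. This is case (13) of \cite{M01}, the subject of \cite{HKKKO}. The definition also includes case (10), an expansive nondegenerate layer followed by a shock, and a supersonic inflow followed by a rarefaction and a shock.

Fix a smooth nondecreasing function $\Theta$ with $\Theta=0$ on $(-\infty,0]$ and $\Theta=1$ on $[1,\infty)$, such that $\Theta'$ increases on $[0,\frac12]$ and decreases on $[\frac12,1]$. For $\ell\ge1$, the smooth rarefaction $U^R(t,\xi)$ of initial width $\ell$ is defined by
\begin{equation}\label{rare}
s-\lambda(v^R)=w,\quad u^R=u_*+\int_{v_*}^{v^R}\lambda,\qquad w_t+ww_\xi=0,\quad w(0,\xi)=w_*+(w^*-w_*)\Theta(\xi/\ell).
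\end{equation}
Given $\beta\ge 0$ and a shift $X(t)$, we set
\begin{equation}\label{ansatz}
\zeta=\xi-(\sigma+s)t-X(t)-\beta,\qquad \widehat U=U^{BL}+U^R-U_*,\qquad \bU=\widehat U+\Theta(\xi)\big(U^S(\zeta)-U^*\big).
\end{equation}

\subsection{Main results}
The first theorem places no restriction on the strengths of the waves.

\begin{theorem}\label{thm1}
For every admissible pattern there exist $\e_0,\ell_0,C_0>0$ with the following property. Let $\ell\ge\ell_0$ and $\beta\ge2\ell$, and suppose that
\[
\|U_0-\bU(0,\cdot)\|_{H^1(\R_+)}\le\e_0,\qquad\text{where } X(0)=0 .
\]
Then \eqref{NS} has a unique global solution, and there is a $C^1$ shift $X$ such that
\begin{equation}\label{stab}
\sup_{t\ge0}\|(U-\bU)(t)\|_{H^1}^2\le C_0\big(\|U_0-\bU(0,\cdot)\|_{H^1}^2+\ell^{-1/4}\big).
\end{equation}
Moreover, $\dot X\in L^2(0,\infty)$, $\dot X(t)\to0$, and
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{\xi>0}\big|U(t,\xi)-\big(U^{BL}(\xi)+U^r(\xi/t)+U^S(\zeta)-U_*-U^*\big)\big|=0 .
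\end{equation}
\end{theorem}

The second theorem places no restriction on the size of the data.

\begin{theorem}\label{thm2}
For every $U_-$ and every $M\ge1$ there exists $\delta_0>0$ with the following property. Consider an admissible pattern with $v^*\le M$ and $\delta\le\delta_0$. Suppose that $v_0\ge1/M$ and that, for some $\beta\ge0$,
\begin{equation}\label{large}
\|U_0-U^*\|_{L^2(0,\beta)}+\|U_0-U_+\|_{L^2(\beta,\infty)}+\|U_0'\|_{L^2(\R_+)}\le M .
\end{equation}
Then \eqref{NS} has a unique global solution, $v$ stays between two positive constants, and \eqref{conv} holds for a $C^1$ shift with $\dot X\in L^2(0,\infty)$ and $\dot X(t)\to0$.
\end{theorem}

The proof of Theorem \ref{thm1} also applies without a boundary.

\begin{theorem}\label{thm3}
Let $v_*\le v^*<v_+$ and $u^*=u_*+\int_{v_*}^{v^*}\lambda$, and let $U_+$ satisfy \textup{(iii)}. Consider the equations in \eqref{NS} for $\xi\in\R$, with $s=\lambda(v_*)$ and end states $U_*$ and $U_+$. Then Theorem \ref{thm1} holds with $\R$ in place of $\R_+$, $U^{BL}\equiv U_*$ and $\bU=U^R+U^S(\zeta)-U^*$.
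\end{theorem}

\begin{remark}\upshape
\begin{enumerate}
\item In Theorem \ref{thm1}, the conditions on $\ell$ and $\beta$ mean that the fan is initially wide and the shock is initially far from the boundary, as they are at late times. Both kinds of condition also appear in \cite{HKLO}. No zero-mass or integrability condition is imposed on the perturbation. The constant $\e_0$ depends on the pattern, but not on $\ell$ or $\beta$.
\item Theorem \ref{thm2} contains the stability theorem of \cite{HKKKO}, because $U^{BL}-U_*\in H^1(\R_+)$ and so the data of that theorem satisfy \eqref{large} with $M=M(\gamma,U_-)$. It removes the smallness of the rarefaction, the smallness of the data and the largeness of $\beta$.
\item Since $\dot X\in L^2$, we have $X(t)=o(\sqrt t\,)$.
\item The strongest statement one could hope for is \eqref{conv} for every admissible pattern and all $H^1$ data. We do not prove it. A strong shock under a large perturbation is not covered, and $\delta_0$ in Theorem \ref{thm2} depends on $M$.
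\end{enumerate}
\end{remark}

\subsection{Related results}
Matsumura and Nishihara \cite{MN01} proved the stability of inflow patterns made of boundary layers and rarefactions. Fan, Liu, Wang and Zhao \cite{FLWZ} allowed a class of data with large density oscillation. Huang, Matsumura and Shi \cite{HMS} treated a nondegenerate layer and a shock by the antiderivative method. Cases (10) and (13) were settled by Han, Kang, Kim, Kim and Oh \cite{HKKKO} for a weak rarefaction, a weak shock and small data. For the Navier--Stokes--Fourier inflow problem, Huang, Kang, Lee and Oh \cite{HKLO} allow a strong rarefaction, while the other waves and the perturbation remain small.

On the whole line, the stability of a rarefaction together with a shock was raised in \cite{MN86} and proved for weak waves by Kang, Vasseur and Wang \cite{KVW}. They used the method of $a$-contraction with shifts \cite{KV}. Very recently, Zhang and Zhao \cite{ZZ} treated a single shock on the line under large perturbations, with the shock strength small in terms of the data, and announced an extension to composite waves. Theorem \ref{thm2} is a counterpart of their result for the inflow problem with a large layer and a large rarefaction.

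Strong shocks have been studied by other methods. Following \cite{MN85}, Matsumura and Wang \cite{MW}, Vasseur and Yao \cite{VY}, and He and Huang \cite{HH} proved the stability of a single strong shock when the perturbation has a small antiderivative. Chang \cite{C} treated two separated strong shocks. Mascia and Zumbrun \cite{MZ} derived nonlinear stability under localized perturbations from spectral stability. These results do not allow a rarefaction. The $a$-contraction property itself can fail for strong viscous shocks \cite{BC}. To our knowledge, Theorems \ref{thm1} and \ref{thm3} are the first results for this system that combine a shock of arbitrary strength with a rarefaction or a degenerate layer.

\subsection{Ideas of proof}
For a weak shock, the bad terms in the relative entropy estimate are absorbed by a sharp Poincar\'e inequality. For a strong shock we use instead the quantities
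\begin{equation}\label{fk}
f=u-u^*+\sigma(v-v^*),\qquad k=\sigma\Big(u-\frac{v_\xi}{v}-u^*\Big)-p(v)+p(v^*).
\end{equation}
Up to sign and additive constants, they are the fluxes of $v$ and of the effective velocity $u-v_\xi/v$ in the frame of the shock. They vanish on every translate of the profile, and they satisfy exactly
\begin{equation}\label{fkeq}
D_tf=\Big(k+\frac{f_\xi}{v}\Big)_\xi,\qquad D_tk=\lambda(v)^2f_\xi .
\end{equation}
The linearization of \eqref{fkeq} at the profile is the system solved by the antiderivatives in \cite{VY,HH}. We borrow from those works the multipliers $f$ and $k/\lambda(v^S)^2$, which produce a good sign at every amplitude. The advantage of $f$ and $k$ is that they are local, so they make sense for $H^1$ perturbations and in the presence of other waves. Flux variables are also used to remove the translational eigenvalue in Evans function computations; see \cite{BHLZ}.

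The flux energy has cubic errors that we cannot control on an unbounded region. We therefore use it only for $|\zeta|\le2L$, and let the relative entropy take over outside. The key point is that this transition is dissipative. At a constant state, the flux energy weights the two acoustic modes by $(1\pm\sigma/\lambda)^2$ relative to the entropy. Behind the shock $0<\sigma<\lambda$, so the outgoing mode has weight greater than $1$ and the incoming mode has weight less than $1$. Each mode thus moves toward smaller weight. Ahead of the shock both modes are incoming, and a large multiple of the entropy suffices.

For Theorem \ref{thm2} we use the $a$-contraction method of \cite{KV,KVW}. As in \cite{ZZ}, the nonlinear errors are small because $\delta$ is small compared with the a priori bounds. Pointwise bounds for $v$ follow from a local version of the representation formula of \cite{KS,J}. In both theorems, the large layer is handled by an algebraic observation from \cite{HKKKO}.

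Section \ref{sec2} collects the properties of the waves. Section \ref{sec3} states the a priori estimates, which are proved in Sections \ref{sec4} and \ref{sec5}. The appendices treat global existence, the asymptotic behavior and the whole line.

\section{Preliminaries}\label{sec2}
Unless stated otherwise, positive constants $c$ and $C$ depend only on $\gamma$, $U_-$ and an upper bound for $v_+$. A subscript indicates further dependence. We write $\|\cdot\|$ for the $L^2(\R_+)$ norm, $F(v|w)=F(v)-F(w)-F'(w)(v-w)$, and
\[
\tau=\ell+t,\qquad b=\beta+t .
\]

\subsection{Boundary layer solution}
\begin{lemma}\label{lemBL}
The layer satisfies
\[
0\le v_*-v^{BL}\le\frac C{1+\xi},\quad 0\le v^{BL}_\xi\le\frac C{(1+\xi)^2},\quad |v^{BL}_{\xi\xi}|\le Cv^{BL}_\xi,\quad u^{BL}_\xi(v^{BL})^{\gamma-1}\le1 .
\]
\end{lemma}
\begin{proof}
Assume $v_-<v_*$. As a function of $v$, the right side of the differential equation in \eqref{BL} is $p(v|v_*)+(\lambda(v_*)^2-s^2)(v_*-v)$. On $[v_-,v_*]$ it is decreasing and lies between $c(v_*-v)^2$ and $p(v)$. This gives the first and last bounds. It also shows that $(\ln v^{BL})_\xi$ decreases, so
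$\frac\xi2(\ln v^{BL})_\xi\le\ln v_*-\ln v^{BL}(\xi/2)\le C/(1+\xi)$.
The second bound follows, and the third follows by differentiating \eqref{BL}.
\end{proof}

\subsection{Rarefaction wave}
\begin{lemma}\label{lemR}
We have $D_tv^R=u^R_\xi=\lambda(v^R)v^R_\xi$ and $D_tu^R+p(v^R)_\xi=0$. Moreover, $U^R=U_*$ for $\xi\le0$, $U^R=U^*$ for $\xi\ge\ell+st$, and
\[
0\le v^R_\xi\le\frac C\tau,\quad \|U^R_{\xi\xi}\|_{L^1}\le\frac C\tau,\quad \|U^R_{\xi\xi}\|_{L^\infty}\le\frac C{\tau^{1/2}},\quad |U^R-U^r|\le\frac{C\ell}t .
\]
In particular, $\|U^R_{\xi\xi}\|^2\le C\tau^{-3/2}$.
\end{lemma}
\begin{proof}
Assume $v_*<v^*$, so that $0\le w_*<w^*<s$. The equations follow from \eqref{rare}. Let $w_0=w(0,\cdot)$. On the characteristic $\xi=\xi_0+tw_0(\xi_0)$,
\[
w=w_0,\qquad w_\xi=\frac{w_0'}{1+tw_0'}\le\frac C\tau,\qquad w_{\xi\xi}=\frac{w_0''}{(1+tw_0')^3}.
\]
This gives the regions where $U^R$ is constant, and $|w-\xi/t|\le\ell/t$ for $0\le\xi_0\le\ell$. Since $w_\xi$ first increases and then decreases, $\|w_{\xi\xi}\|_{L^1}=2\max w_\xi$. Since $\Theta'\ge0$ has a bounded second derivative, $(\Theta'')^2\le C\Theta'$, and hence $w_{\xi\xi}^2\le Cw_\xi$. We conclude from $|U^R_{\xi\xi}|\le C(|w_{\xi\xi}|+w_\xi^2)$.
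\end{proof}

\subsection{Viscous shock wave}
We write $\rho=(v^S)'$ and $y=(v^S-v^*)/\delta\in(0,1)$. Strict convexity of $p$ gives the Lax inequalities $\lambda(v_+)<\sigma<\lambda(v^*)$.

\begin{lemma}\label{lemS}
We have $y'=\delta\mu\,y(1-y)$, where $\mu=v^Sp''(\tilde v)/(2\sigma)$ for some $\tilde v=\tilde v(\zeta)\in[v^*,v_+]$. Consequently,
\[
\min\{y,1-y\}\le e^{-c\delta|\zeta|},\qquad 0<\rho\le C\delta^2e^{-c\delta|\zeta|},\qquad|\rho'|\le C\delta\rho,
\]
and
\begin{equation}\label{tail}
\int_\zeta^\infty\rho^3\le\frac C\delta\rho(\zeta)^3\quad(\zeta\ge0),\qquad \int_{-\infty}^\zeta\rho^3\le\frac C\delta\rho(\zeta)^3\quad(\zeta\le0).
\end{equation}
\end{lemma}
\begin{proof}
The function $g$ is the linear interpolant of $p$ at $v^*$ and $v_+$, minus $p$. Hence $g(v)=\frac12p''(\tilde v)(v-v^*)(v_+-v)$, which gives the equation for $y$ and the decay. Also $\sigma\rho'=(g+v^Sg')\rho=O(\delta)\rho$. For $\zeta\ge0$, changing variables to $y$ gives $\int_\zeta^\infty\rho^3\le C\delta^5(1-y)^3\le C\rho^3/\delta$. The case $\zeta\le0$ is symmetric.
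\end{proof}

\subsection{Estimates on the relative quantities}
Let $Q(v)=v^{1-\gamma}/(\gamma-1)$.
\begin{lemma}\label{lemrel}
For $v>0$ and $\bv\in[v_-,v_+]$,
\[
p(v|\bv)\ge\frac{\gamma(v-\bv)^2}{v\,\bv^{\gamma+1}},\qquad v+v^{1-\gamma}+|\ln v|\le C\big(1+Q(v|\bv)\big).
\]
\end{lemma}
\begin{proof}
With $r=\bv/v$, the difference of the two sides of the first inequality is $\bv^{-\gamma}(r^\gamma-\gamma r+\gamma-1)\ge0$. The second holds because $Q(v|\bv)=Q(v)+p(\bv)v+O(1)$.
\end{proof}

\subsection{Poincar\'e type inequality}
The next inequality is needed only for Theorem \ref{thm2}.
\begin{lemma}[\cite{KV}]\label{lemP}
If $\int_0^1y(1-y)|F'|^2dy<\infty$, then
\[
\int_0^1\Big|F-\int_0^1F\Big|^2dy\le\frac12\int_0^1y(1-y)|F'|^2dy .
\]
\end{lemma}

\section{A priori estimates and proof of the main theorems}\label{sec3}

\subsection{Local existence}
We use the standard local theory; see \cite{MN01} and \cite[Proposition 3.1]{HKKKO}.
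\begin{proposition}\label{local}
There is $T_0>0$, depending only on $\gamma$, $U_\pm$ and upper bounds for $\|U_0-U_+\|_{H^1}$ and $1/\inf v_0$, such that \eqref{NS} has a unique solution with
\[
U-U_+\in C([0,T_0];H^1),\qquad u_{\xi\xi}\in L^2(0,T_0;L^2),\qquad\inf v>0 .
\]
\end{proposition}

\subsection{Construction of shift}
Write $Z=(\phi,\psi)=U-\bU$ and $\bar\lambda=\lambda(\bv)$. From now on $v^S$, $\rho$ and $y$ are evaluated at $\zeta$, and integrals are over $\xi>0$ unless indicated. As in \cite{KVW}, the shift is defined by a feedback law:
\begin{equation}\label{shift}
\dot X=-\Lambda Y,\qquad Y=\int\rho\,(\bar\lambda^2\phi-\sigma\psi)\,d\xi,\qquad X(0)=0 .
\end{equation}
The constant $\Lambda>0$ is chosen below. On compact time intervals, $Y$ is bounded, continuous in $(t,X)$ and Lipschitz in $X$. Thus $X$ is a well-defined $C^1$ function as long as $U$ exists, and
\begin{equation}\label{Xbound}
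|\dot X|\le C\Lambda\delta^{3/2}\|Z\|,\qquad|\dot X|\le C\Lambda\delta\|Z\|_{L^\infty}.
\end{equation}

\subsection{A priori estimates}
Note that $\hat u_\xi\ge c\hat v_\xi\ge0$. We set
\[
G_S=\int\rho|Z|^2,\qquad\cG=\|\psi_\xi\|^2+\int\hat u_\xi\phi^2+G_S+\delta\dot X^2,\qquad\cD=\cG+\|\phi_\xi\|^2+\|\psi_{\xi\xi}\|^2 .
\]

\begin{proposition}\label{prop1}
For every admissible pattern there exist $\Lambda,\e_1,\ell_0,C_0>0$ such that the following holds. If $\ell\ge\ell_0$, $\beta\ge2\ell$ and $\|Z\|_{H^1}\le\e_1$ on $[0,T]$, then $v\ge v_-/2$ and
\[
\sup_{[0,T]}\|Z\|_{H^1}^2+\int_0^T\cD\,dt\le C_0\big(\|Z(0)\|_{H^1}^2+\ell^{-1/4}\big).
\]
\end{proposition}

For large data we use the a priori assumption
\begin{equation}\label{HN}
N^{-1}\le v\le N\ \text{ and }\ \|Z\|_{H^1}\le N\ \text{ on }[0,T],\qquad\int_0^T\cD\,dt\le N .
\end{equation}

\begin{proposition}\label{prop2}
Given $U_-$ and $M$, there exist $\ell,\Lambda_0,M_1>0$ such that for each $N\ge1$ there is $\delta_0\in(0,1]$ with the following property. Let the pattern and the data be as in Theorem \ref{thm2}, with $\delta\le\delta_0$ and $\beta\ge\delta^{-3/2}$, and let $\Lambda=\Lambda_0/\delta$. If \eqref{HN} holds, then it holds with $M_1$ in place of $N$.
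\end{proposition}

\subsection{Proof of Theorems \ref{thm1}--\ref{thm3}}
Propositions \ref{local}--\ref{prop2} give global solutions with $\sup_t\|Z\|_{H^1}<\infty$ and $\cD\in L^1(0,\infty)$ by the continuation argument of Appendix \ref{appA}. Appendix \ref{appB} deduces \eqref{conv} from these bounds. Appendix \ref{appC} lists the changes needed for Theorem \ref{thm3}.

\section{$L^2$-perturbation estimate}\label{sec4}
In this section and the next we assume
\begin{equation}\label{standing}
\beta\ge\max\{2\ell,\delta^{-3/2}\},\qquad X(0)=0,\qquad|\dot X|\le\sigma/2,\qquad \ell\ge\ell_1,
\end{equation}
where $\ell_1$ is fixed after Lemma \ref{lemint}. For Proposition \ref{prop1} this holds if $\ell_0$ is large and $\e_1$ is small. For Proposition \ref{prop2} we take $\ell=\ell_1$, and it holds if $\delta_0$ is small, since \eqref{Xbound} gives $|\dot X|\le C\Lambda_0N\delta^{1/2}$. We write
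\[
\eta=\frac{\psi^2}2+Q(v|\bv),\qquad\pi=p(v)-p(\bv),\qquad\Sigma=\frac{u_\xi}v-\frac{\bu_\xi}{\bv}=\frac{\psi_\xi}v-\frac{\bu_\xi\phi}{v\bv},\qquad f_0=\psi+\sigma\phi .
\]
We shall prove the following two lemmas.

\begin{lemma}\label{main1}
Fix an admissible pattern. There exist $\Lambda,c_1,C>0$ such that the following holds for every $L\ge1$. If $\beta\ge4L$ and $\|Z\|_{H^1}\le\e_1$ on $[0,T]$ with $\e_1$ small, then there is a functional $\cE$ with $c_1\|Z\|^2\le\cE\le C_L(\|Z\|_{H^1}^2+\beta^{-2})$ and
\begin{equation}\label{N}
\frac{d\cE}{dt}+c_1\cG\le\big(CL^{-1}+C_L\e\big)\cD+C_L\tau^{-5/4},\qquad\e:=\e_1+\ell^{-1/2}.
\end{equation}
\end{lemma}

\begin{lemma}\label{main2}
In the setting of Proposition \ref{prop2}, there exist $\Lambda_0,K>0$, depending only on $\gamma$, $U_-$ and $M$, such that \eqref{HN} and $\delta\le\delta_0(N)$ imply
\[
K^{-1}\le v\le K,\qquad\sup_{[0,T]}\|Z\|^2+\int_0^T\cG\,dt\le K .
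\]
\end{lemma}

\subsection{Wave interaction estimates}
Define $r_1,r_2,r_3$ by
\begin{equation}\label{res}
D_t\bv-\bu_\xi=-\dot X\rho+r_1,\qquad D_t\bu+p(\bv)_\xi-\Big(\frac{\bu_\xi}{\bv}\Big)_\xi=\sigma\dot X\rho+r_2,\qquad\bu_\xi=\hat u_\xi-\sigma\rho+r_3,
\end{equation}
and let $\xi_1=\beta/2+st$.

\begin{lemma}\label{lemint}
\begin{enumerate}
\item We have $v_-\le\bv\le v^S$. At $\xi=0$, $\bU=U_-$ and $D_t\bv=\bu_\xi$.
\item The functions $r_1,r_3$ vanish for $\xi\ge1$, and $\|(r_1,r_3)\|_{W^{1,\infty}}\le Cb^{-4}$.
\item $\|r_2\|_{L^1}^{4/3}+\|r_2\|^2\le C\tau^{-5/4}$.
\item $|\bU-U^S|+|(\bU-U^S)_\xi|\le C/b$ for $\xi\ge\xi_1$, and $\int\rho\,|\bv-v^S|\le C\delta/b$.
\item $\hat u_\xi\bv^{\gamma-1}\le1+C/\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\xi\le\xi_1$ we have $\zeta\le-(\beta+\sigma t)/2-(\xi_1-\xi)$. Since $\delta b\ge b^{1/3}$, Lemma \ref{lemS} gives
\begin{equation}\label{left}
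(v^S-v^*)+\rho+|\rho'|\le Cb^{-4}\,\delta e^{-c\delta(\xi_1-\xi)}\qquad(\xi\le\xi_1).
\end{equation}
For $\xi\ge\xi_1$ we have $\Theta=1$, $U^R=U^*$ and $1+\xi\ge cb$, so that $\bU-U^S=U^{BL}-U_*$.

Part (1) follows from \eqref{ansatz}, because $D_t\hat v=\hat u_\xi$ and $\Theta$ is flat at $0$. Direct computation gives
\[
r_1=(s+\sigma)\Theta'(v^S-v^*)+\dot X(1-\Theta)\rho,\qquad r_3=\sigma(1-\Theta)\rho-\sigma\Theta'(v^S-v^*),
\]
so (2) follows from \eqref{left}. Part (4) follows from Lemma \ref{lemBL}, \eqref{left} and $b^{-3}\le\delta$.

For (3), let $\hat r=D_t\hat u+p(\hat v)_\xi-(\hat u_\xi/\hat v)_\xi$. The equations of the two waves give
\[
\hat r=\big(p(\hat v)-p(v^{BL})-p(v^R)\big)_\xi-\Big(\frac{\hat u_\xi}{\hat v}-\frac{u^{BL}_\xi}{v^{BL}}\Big)_\xi .
\]
Lemma \ref{lemR} gives $v^R-v_*\le C\xi/(\tau+\xi)$ and $v^R_\xi\le C/(\tau+\xi)$. Therefore
\begin{align*}
|\hat r|&\le C\big(|U^R_{\xi\xi}|+v^{BL}_\xi(v^R-v_*)+v^R_\xi(v_*-v^{BL}+v^{BL}_\xi+v^R_\xi)\big)\\
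&\le C|U^R_{\xi\xi}|+\frac C{(1+\xi)(\tau+\xi)} .
\end{align*}
Hence $\|\hat r\|_{L^1}\le C(1+\ln\tau)/\tau$ and $\|\hat r\|^2\le C\tau^{-3/2}$. For $\xi\le\xi_1$, $|r_2-\hat r|$ is bounded by the right side of \eqref{left}. For $\xi\ge\xi_1$, subtracting the equation of $U^S$ gives
\[
|r_2|\le C\big(v^{BL}_\xi+\rho\,(v_*-v^{BL})\big)\le C\big((1+\xi)^{-2}+\rho/b\big),
\]
whose $L^1$ and $L^2$ norms on $(\xi_1,\infty)$ are at most $C/b$. As $b\ge\tau$, this proves (3).

Finally, the last bound of Lemma \ref{lemBL} gives
\[
\hat u_\xi\bv^{\gamma-1}\le1+Cv^{BL}_\xi\big((v^R-v_*)+(v^S-v^*)\big)+Cv^R_\xi\le1+C/\tau+C/b^2 .\qedhere
\]
\end{proof}

We fix $\ell_1\ge1$ so that the right side of (5) is at most $9/8$ for $\ell\ge\ell_1$. By \eqref{left} and Lemmas \ref{lemBL}--\ref{lemS}, both $|\bU_\xi|$ and $|\bU_{\xi\xi}|-|U^R_{\xi\xi}|$ are at most $C(\hat u_\xi+\rho+b^{-4}\mathbf 1_{[0,1]})$. Thus $K^{-1}\le v\le K$ implies
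\begin{equation}\label{Sig}
\|\Sigma\|^2+\|\bU_\xi\phi\|^2\le C_K(\cG+b^{-4}),\qquad\|\bU_{\xi\xi}\phi\|^2\le C_K(\cG+\tau^{-3/2}).
\end{equation}
The perturbation satisfies $Z(t,0)=0$ and
\begin{equation}\label{pert}
D_t\phi=\psi_\xi+\dot X\rho-r_1,\qquad D_t\psi=(\Sigma-\pi)_\xi-\sigma\dot X\rho-r_2 .
\end{equation}

\subsection{Relative entropy estimate}
\begin{lemma}\label{lement}
Let $W=W(\zeta)>0$ be a $C^1$ function, bounded together with $W'$. If $N^{-1}\le v\le N$ and $\|Z\|_{H^1}\le N$, then
\[
\frac d{dt}\int W\eta+\int W\Big(\frac{2\psi_\xi^2}{3v}+\frac18\hat u_\xi\,p(v|\bv)\Big)\le J_1+J_2+J_3+\|W\|_{L^\infty}\Big(\int|\psi r_2|+C_Nb^{-4}\Big),
\]
where
\begin{gather*}
J_1=-\int W'\big((\sigma+\dot X)\eta-\psi\pi+\psi\Sigma\big),\\
J_2=\sigma\int W\rho\Big(p(v|\bv)-\frac{\phi\psi_\xi}{v\bv}\Big),\qquad J_3=\dot X\int W\rho\,(\bar\lambda^2\phi-\sigma\psi).
\end{gather*}
\end{lemma}
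\begin{proof}
We have $D_tQ(v|\bv)=-\pi D_t\phi-p(v|\bv)D_t\bv$ and $p(v|\bv)-\pi=\bar\lambda^2\phi$. Hence \eqref{res} and \eqref{pert} give
\[
D_t\eta=(\psi\Sigma-\psi\pi)_\xi-\frac{\psi_\xi^2}v+\bu_\xi\Big(\frac{\phi\psi_\xi}{v\bv}-p(v|\bv)\Big)+\dot X\rho(\bar\lambda^2\phi-\sigma\psi)-\bar\lambda^2\phi r_1-\psi r_2 .
\]
Multiply by $W$, integrate, and use $D_tW=-(\sigma+\dot X)W'$. No boundary term appears, since $Z(t,0)=0$. Insert $\bu_\xi=\hat u_\xi-\sigma\rho+r_3$. The terms containing $r_1$ or $r_3$ are at most $C_N\|W\|_{L^\infty}b^{-4}$. By Lemma \ref{lemrel} and the choice of $\ell_1$,
\[
\frac{\hat u_\xi|\phi\psi_\xi|}{v\bv}\le\frac{\psi_\xi^2}{3v}+\frac{3\hat u_\xi^2\phi^2}{4v\bv^2}\le\frac{\psi_\xi^2}{3v}+\frac{27}{32}\hat u_\xi\,p(v|\bv).
\]
This last step follows the treatment of the layer in \cite{HKKKO}, and it completes the proof.
\end{proof}

\subsection{Flux energy for a strong shock}\label{secflux}
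In this subsection and the next we work under the hypotheses of Lemma \ref{main1}, with $\e_1$ so small that $v_-/2\le v\le2v_+$. Constants may now depend on $\delta$, but not on $\ell$, $\beta$ or $\e_1$, and they depend on $L$ only when written $C_L$. The numbered constants $c_0,C_1,C_2$ are also independent of $\Lambda$ and of the parameter $\theta$ introduced below. The symbol $\cN$ denotes any quantity bounded in absolute value by an expression like the right side of \eqref{N}.

Since $\rho\ge c$ for $|\zeta|\le1$, the Cauchy--Schwarz inequality gives $|Z|^2\le C(1+|\zeta|)\cD$ pointwise. Hence
\begin{equation}\label{loc}
\int_{|\zeta|\ge L}\rho|Z|^2\le Ce^{-cL}\cD,\qquad\int_{|\zeta|\le2L}\big(|Z|^2+|Z_\xi|^2\big)\le C_L\cD .
\end{equation}

Let $f$ and $k$ be as in \eqref{fk}. They vanish when $U=U^S$, by \eqref{shock}. Their linear parts are $f_0$ and
\[
k_0=\sigma\psi-\sigma\Big(\frac\phi{v^S}\Big)_\xi+\lambda(v^S)^2\phi .
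\]
The window $|\zeta|\le2L$ lies in $\xi\ge\xi_1$, because $\beta\ge4L$. There, Lemma \ref{lemint}(4) and the identity $(\ln(v/v^S))_\xi=\frac{v^S}v\big(\frac{v-v^S}{v^S}\big)_\xi$ give
\begin{equation}\label{lin}
|f-f_0|+|(f-f_0)_\xi|+|k-k_0|\le C\e\big(|Z|+|Z_\xi|\big)+C/b .
\end{equation}
Note that $V/b\le\e V^2+\tau^{-3/2}$ for any $V\ge0$. By \eqref{loc} and \eqref{lin}, we may therefore replace $(f,f_\xi,k)$ by $(f_0,f_{0,\xi},k_0)$ in the integral over the window of any quadratic form with bounded coefficients. The error is $\cN$.

The next lemma says that the fluxes and $Y$ control the perturbation near the shock. Put $I=\{|\zeta|\le L\}$ and $\Phi=\int_I\rho\,(f^2+k^2)$.

\begin{lemma}\label{lemcoer}
We have $G_S\le C_1(\Phi+Y^2)+\cN$.
\end{lemma}
\begin{proof}
Differentiating \eqref{shock} gives $\sigma(\rho/v^S)'=(\lambda(v^S)^2-\sigma^2)\rho$. Write $\phi=\rho\chi$ and regard $\chi$ as a function of $\zeta$. Then
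\[
\sigma f_0-k_0=\sigma\Big(\frac\phi{v^S}\Big)'+\big(\sigma^2-\lambda(v^S)^2\big)\phi=\frac{\sigma\rho}{v^S}\chi' .
\]
Hence $\int_I\rho^3(\chi')^2\le C\Phi_0$, where $\Phi_0=\int_I\rho(f_0^2+k_0^2)=\Phi+\cN$. Let $\tilde\chi=\chi-\chi(0)$. By Fubini's theorem and \eqref{tail},
\[
\int_0^L\rho^3\tilde\chi^2=\int_0^L2\tilde\chi\chi'\Big(\int_\zeta^L\rho^3\Big)d\zeta\le C\int_0^L\rho^3|\tilde\chi||\chi'|,
\]
and likewise on $[-L,0]$. Thus $\int_I\rho^3\tilde\chi^2\le C\Phi_0$, with $C$ independent of $L$.

Let $Y_I$ be the part of the integral $Y$ over $I$. Since $\psi=f_0-\sigma\phi$,
\[
Y_I=\chi(0)\int_I(\bar\lambda^2+\sigma^2)\rho^2+\int_I(\bar\lambda^2+\sigma^2)\rho^2\tilde\chi-\sigma\int_I\rho f_0 .
\]
The first integral is at least $c$, and the other two are $O(\Phi_0^{1/2})$. So $\chi(0)^2\le C(\Phi_0+Y_I^2)$, and therefore $\int_I\rho|Z|^2\le C(\Phi_0+Y_I^2)$. By \eqref{loc}, both $G_S-\int_I\rho|Z|^2$ and $(Y-Y_I)^2$ are $\cN$.
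\end{proof}

Let $\omega(\zeta)$ be a smooth even cutoff, nonincreasing in $|\zeta|$, with $\omega=1$ on $I$, $\omega=0$ for $|\zeta|\ge2L$, and $|\omega'|\le2/L$. Put
\[
m=\lambda(v^S)^{-2},\qquad a=1+\kappa\big(m-m(-\infty)\big),\qquad\cE_F=\frac12\int\omega a\,(f^2+mk^2).
\]
Then $m'=p''(v^S)p'(v^S)^{-2}\rho$ is comparable to $\rho$. We fix $\kappa>0$ so small that $8\kappa\le\sigma^2$ and $4\kappa\sup m'\le\sigma v_-$.

\begin{lemma}\label{lemflux}
We have $\dfrac{d\cE_F}{dt}\le-c_0\Phi+J_F+\cN$, where
\[
J_F=-\int\omega'a\Big(\frac\sigma2(f_0^2+mk_0^2)+f_0k_0+\frac{f_0f_{0,\xi}}v\Big).
\]
\end{lemma}
\begin{proof}
We first verify \eqref{fkeq}. Since $k+f_\xi/v=\sigma(u-u^*)-p(v)+p(v^*)+u_\xi/v$, its $\xi$-derivative is $\sigma D_tv+D_tu=D_tf$. Also $D_t(v_\xi/v)=(u_\xi/v)_\xi$, so
\[
D_tk=-\sigma p(v)_\xi-p'(v)u_\xi=\lambda(v)^2f_\xi .
\]
The right sides of \eqref{fkeq} are locally square integrable in $(t,\xi)$, which justifies the following identity:
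\begin{align*}
\frac{d\cE_F}{dt}={}&-\frac{\sigma+\dot X}2\int\big((\omega a)'f^2+(\omega am)'k^2\big)-\int(\omega a)'f\Big(k+\frac{f_\xi}v\Big)\\
&-\int\omega a\frac{f_\xi^2}v+\int\omega a\big(m\lambda(v)^2-1\big)kf_\xi .
\end{align*}
On the window, $\dot X$ and $m\lambda(v)^2-1$ are $O(\e)$, so the terms containing them are $\cN$. The other terms containing $\omega'$ add up to $J_F+\cN$. What remains is
\[
-\int\omega\Big(\frac\sigma2a'f^2+\frac\sigma2(am)'k^2+a'f\Big(k+\frac{f_\xi}v\Big)+\frac{af_\xi^2}v\Big).
\]
Here $a\ge1$, $a'=\kappa m'$ and $(am)'\ge m'$. By the choice of $\kappa$,
\[
a'\Big|f\Big(k+\frac{f_\xi}v\Big)\Big|\le\frac\sigma4a'f^2+\frac{2\kappa m'}\sigma\Big(k^2+\frac{f_\xi^2}{v^2}\Big)\le\frac\sigma4a'f^2+\frac\sigma4m'k^2+\frac{f_\xi^2}v .
\]
So the remaining terms are at most $-\frac\sigma4\int\omega m'(\kappa f^2+k^2)\le-c_0\Phi$.
\end{proof}

\subsection{Proof of Lemma \ref{main1}}
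Let $a_+=a(+\infty)$ and $K_+=2a_+(1+\sigma/\lambda(v_+))^2$. For $\theta\in(0,1]$ define
\[
W=\begin{cases}\theta+(1-\omega),&\zeta\le0,\\ \theta+K_+(1-\omega),&\zeta\ge0,\end{cases}\qquad\cE=\int W\eta+\cE_F .
\]
The bounds on $\cE$ follow from $W\ge\theta$, $\cE_F\ge0$ and \eqref{lin}. We add the estimates of Lemmas \ref{lement} and \ref{lemflux}.

\smallskip
\noindent$\bullet$ (Estimate of $J_1+J_F$): Both integrands are supported in $L\le|\zeta|\le2L$. On the left component let $\lambda$ stand for $\lambda(v^*)$, and on the right component for $\lambda(v_+)$. There $\rho=O(e^{-cL})$ and $\bu_\xi=O(e^{-cL}+\e)$. Also $a$, $v^S$ and $\bv$ differ from the corresponding limits of $a$ and $v^S$ by $O(e^{-cL}+\e)$. Up to errors of size
\begin{equation}\label{err}
C(e^{-cL}+\e)|Z|^2+C|Z||Z_\xi|+C|Z_\xi|^2,
\end{equation}
the bracket in $J_1$ therefore equals
\[
q_\eta=\frac\sigma2(\psi^2+\lambda^2\phi^2)+\lambda^2\phi\psi=\frac{\sigma+\lambda}4z_+^2+\frac{\sigma-\lambda}4z_-^2,\qquad z_\pm:=\psi\pm\lambda\phi .
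\]
In the bracket of $J_F$ we may likewise replace $m$ by $\lambda^{-2}$ and $k_0$ by $k_1=\sigma\psi+\lambda^2\phi$. Since $f_0\pm k_1/\lambda=(1\pm\sigma/\lambda)z_\pm$, that bracket becomes
\[
q_F=\frac\sigma2\Big(f_0^2+\frac{k_1^2}{\lambda^2}\Big)+f_0k_1=\frac{\sigma+\lambda}4\Big(1+\frac\sigma\lambda\Big)^2z_+^2+\frac{\sigma-\lambda}4\Big(1-\frac\sigma\lambda\Big)^2z_-^2 .
\]
On the left, $\omega'\ge0$ and $W'=-\omega'$, so the main part of the integrand of $J_1+J_F$ is $-|\omega'|(q_F-q_\eta)$. Since $0<\sigma<\lambda$ there,
\[
q_F-q_\eta=\frac{\lambda+\sigma}4\Big[\Big(1+\frac\sigma\lambda\Big)^2-1\Big]z_+^2+\frac{\lambda-\sigma}4\Big[1-\Big(1-\frac\sigma\lambda\Big)^2\Big]z_-^2\ge c|Z|^2 .
\]
On the right, $\omega'\le0$ and $W'=K_+|\omega'|$, so the main part is $-|\omega'|(K_+q_\eta-a_+q_F)$. Since $\sigma>\lambda$ there, $K_+q_\eta-a_+q_F\ge\frac12K_+q_\eta\ge c|Z|^2$.

We absorb the middle term of \eqref{err} by Young's inequality. Using $|\omega'|\le2/L$ and $|Z|^2\le CL\cD$ on the window, we obtain
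\[
J_1+J_F\le C\int|\omega'|\big((e^{-cL}+\e)|Z|^2+|Z_\xi|^2\big)=\cN .
\]

\noindent$\bullet$ (Estimate of the other terms): Since $W=\theta$ on $I$, \eqref{loc} gives
\[
J_2\le\int\frac{W\psi_\xi^2}{6v}+C_2\int W\rho\phi^2\le\int\frac{W\psi_\xi^2}{6v}+C_2\theta G_S+\cN,\qquad J_3=-\theta\Lambda Y^2+\cN .
\]
By Lemma \ref{lemint}(3) and $\|\psi\|_{L^\infty}^2\le2\|\psi\|\|\psi_\xi\|$,
\[
\int|\psi r_2|\le\|\psi\|_{L^\infty}^4+\|r_2\|_{L^1}^{4/3}\le4\e_1^2\cD+C\tau^{-5/4}=\cN .
\]

Collecting these bounds,
\[
\frac{d\cE}{dt}+\theta\int\Big(\frac{\psi_\xi^2}{2v}+\frac18\hat u_\xi\,p(v|\bv)\Big)\le-c_0\Phi-\theta\Lambda Y^2+C_2\theta G_S+\cN .
\]
Choose $\Lambda=2C_1(C_2+1)$ and $\theta=\min\{1,c_0/\Lambda\}$. Neither depends on $L$. By Lemma \ref{lemcoer},
\[
c_0\Phi+\theta\Lambda Y^2\ge\frac{\theta\Lambda}2(\Phi+Y^2)+\frac{\theta\Lambda}2Y^2\ge\theta(C_2+1)G_S+\frac\theta{2\Lambda}\dot X^2+\cN .
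\]
This proves \eqref{N}.\qed

\subsection{Proof of Lemma \ref{main2}}
Now constants depend on $\gamma$, $U_-$ and $M$, and on $N$ only when written $C_N$. They do not depend on $\delta$, $\beta$ or $T$. Lemmas \ref{lemBL}--\ref{lemS} show that $\bU(0,\cdot)$ satisfies \eqref{large} with a constant $C$ in place of $M$. Hence $\|Z(0)\|_{H^1}\le C$ and $C^{-1}\le v_0\le C$.

We apply Lemma \ref{lement} with $W=1+\delta^{3/4}y$, so that $W'=\delta^{-1/4}\rho$. The symbol $\cN'$ denotes any quantity bounded in absolute value by $C_N\delta^{1/4}(\cD+(1+t)^{-2})$. In particular $C_Nb^{-4}=\cN'$.

\smallskip
\noindent$\bullet$ (Estimate of $J_1$, $J_2$ and $J_3$): We have $\rho\le C\delta^2$, $\int\rho\le\delta$ and $\|Z\|_{L^\infty}^2\le C_N\cD^{1/2}$. With Lemma \ref{lemint}(4) and \eqref{Sig}, these give
\begin{align*}
&\int\rho|Z|^3\le\|Z\|_{L^\infty}^2(\delta G_S)^{1/2}\le C_N\delta^{1/2}\cD,\qquad\int\rho|\bv-v^S||Z|^2\le C_N\delta(\cD+b^{-2}),\\
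&\int\rho|Z|\big(|\psi_\xi|+|\Sigma|\big)\le C_N\delta(\cD+b^{-4}),\qquad|\dot X|\int\rho|Z|^2\le C\delta|\dot X|G_S^{1/2}\|Z\|\le C_N\delta^{1/2}\cD .
\end{align*}
Each of these, multiplied by $\delta^{-1/4}$, is $\cN'$. Put $A=p''(v^*)/(2\sigma)$ and $d=\delta+|\bv-v^S|$. Then $|\bar\lambda^2-\sigma^2|\le Cd$, and Taylor's formula gives
\[
\Big|\sigma\eta-\psi\pi-\frac\sigma2f_0^2\Big|+\big|\sigma p(v|\bv)-A\sigma^2\phi^2\big|\le Cd|Z|^2+C_N|Z|^3 .
\]
Since $\sigma\phi=f_0-\psi$, $0\le W-1\le\delta^{3/4}$ and $|\dot X|\int\rho|Z|\le\cD$, we obtain
\begin{equation}\label{J123}
\begin{gathered}
J_1=-\frac\sigma2\delta^{-1/4}\int\rho f_0^2+\cN',\qquad J_3=-\Lambda Y^2+\cN',\\
J_2\le\frac{21}{20}A\int\rho\psi^2+C\int\rho f_0^2+\cN' .
\end{gathered}
\end{equation}

\noindent$\bullet$ (Use of the Poincar\'e inequality): Extend $\psi$ by zero to $\xi<0$. Lemma \ref{lemS} gives $\mu\ge(1-C\delta)Av^S$. In the variable $\zeta$, Lemma \ref{lemP} therefore reads
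\[
A\int_\R\rho\,(F-\overline F)^2\le\Big(\frac12+C\delta\Big)\int_\R\frac{F_\xi^2}{v^S},\qquad\overline F=\frac1\delta\int_\R\rho F .
\]
The set $B=\{\phi>v_-/100\}$ has measure at most $CN^2$. Outside it, $v\le1.01\,v^S$ by Lemma \ref{lemint}(1). Let $\psi_B(\xi)=\int_0^\xi\psi_\xi\mathbf 1_B$, so that $\psi_B^2\le C_N\cD$, and take $F=\psi-\psi_B$. Then $\int_\R F_\xi^2/v^S\le1.01\int\psi_\xi^2/v$, and
\[
\int\rho\psi^2-\frac1\delta\Big(\int\rho\psi\Big)^2\le\int_\R\rho\,(\psi-\overline F)^2\le1.01\int_\R\rho\,(F-\overline F)^2+C_N\delta\cD .
\]
Moreover, $Y=\sigma\int\rho f_0-2\sigma\int\rho\psi+\int\rho(\bar\lambda^2-\sigma^2)\phi$, and the last integral is bounded by $C\delta^{3/2}G_S^{1/2}+C_N\delta/b$. Hence
\[
\frac1\delta\Big(\int\rho\psi\Big)^2\le C\Big(\frac{Y^2}\delta+\int\rho f_0^2\Big)+\cN' .
\]
Since $\frac{11}{10}\cdot\frac12(1.01)^2<\frac35$, for small $\delta$ we conclude that
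\[
J_2+\frac A{20}\int\rho\psi^2\le\frac35\int\frac{\psi_\xi^2}v+C_3\Big(\frac{Y^2}\delta+\int\rho f_0^2\Big)+\cN',
\]
where $C_3$ does not depend on $\Lambda_0$. Choose $\Lambda_0=2C_3$, and $\delta_0$ so small that $\frac\sigma2\delta^{-1/4}\ge C_3+1$. With $E=\int\eta$ and $D_0=\int\psi_\xi^2/v$, Lemma \ref{lement} and \eqref{J123} yield
\begin{equation}\label{weak}
\frac d{dt}\int W\eta+c\Big(D_0+\int\hat u_\xi\,p(v|\bv)+G_S+\delta\dot X^2\Big)\le2\|\psi\|_{L^\infty}\|r_2\|_{L^1}+\cN' .
\end{equation}

\noindent$\bullet$ (Estimate of the interaction term): This term carries no power of $\delta$, so we must bound it without using $N$. Lemma \ref{lemrel} gives $\int v\psi^2\le CE(1+\|\psi\|_{L^\infty}^2)$. Hence
\[
\|\psi\|_{L^\infty}^2\le2D_0^{1/2}\Big(\int v\psi^2\Big)^{1/2}\le C(D_0E)^{1/2}\big(1+\|\psi\|_{L^\infty}\big),
\]
and so $\|\psi\|_{L^\infty}\le C(D_0E)^{1/4}+C(D_0E)^{1/2}$. By Young's inequality and Lemma \ref{lemint}(3), the first term on the right of \eqref{weak} is at most $\frac c2D_0+C(1+E)\tau^{-5/4}$. By \eqref{HN}, $\int_0^T|\cN'|\,dt\le1$ if $\delta_0=\delta_0(N)$ is small. Gronwall's inequality now gives
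\begin{equation}\label{energy}
\sup_{[0,T]}E+\int_0^T\Big(D_0+\int\hat u_\xi\,p(v|\bv)+G_S+\delta\dot X^2\Big)dt\le C .
\end{equation}

\noindent$\bullet$ (Pointwise bounds for $v$): In this step we use the coordinates $(t,x)$, in which $D_t=\partial_t$. Fix $x$. The interval $[x,x+1]$ lies in the gas for $t\ge t_0:=\max\{0,-x/s\}$. The value $v(t_0,x)$ is $v_0(x)$ or $v_-$, so it lies in $[C^{-1},C]$. Put
\[
R(t)=\int_x^{x+1}\big(\ln v-(x+1-x')u\big)(t,x')\,dx',\qquad P(t)=\int_x^{x+1}p(v(t,x'))\,dx' .
\]
The stress $S=(\ln v)_t-p(v)$ satisfies $S_x=u_t$. Therefore
\[
\int_x^{x+1}S\,dx'-S(t,x)=\frac d{dt}\int_x^{x+1}(x+1-x')u\,dx',
\]
which says that $h(t)=\ln v(t,x)-R(t)$ satisfies
\[
h'=p(v(t,x))-P(t)=e^{-\gamma R}e^{-\gamma h}-P .
\]
Let $n_T$ be the supremum of $1/v$ over the gas for $t\le T$. By \eqref{energy}, Lemma \ref{lemrel} and Jensen's inequality,
\[
|R|\le C,\qquad c\le p\Big(\int_x^{x+1}v\Big)\le P\le n_T\int_x^{x+1}v^{1-\gamma}\le Cn_T .
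\]
Thus $ce^{-\gamma h}-Cn_T\le h'\le Ce^{-\gamma h}-c$, with $|h(t_0)|\le C$. The upper inequality gives $h\le C$, hence $v\le C$. The lower one gives $e^{-\gamma h}\le C(1+n_T)$. Taking the supremum, we get $n_T\le C(1+n_T)^{1/\gamma}$, and so $n_T\le C$ because $\gamma>1$. With these bounds on $v$, \eqref{energy} is the remaining assertion of the lemma.\qed

\section{Estimate on the $H^1$-perturbation}\label{sec5}

\subsection{$H^1$-estimates for $\phi$ and $\psi$}
Let $z=(\ln(v/\bv))_\xi=\phi_\xi/v-\bv_\xi\phi/(v\bv)$. The first estimate below is of the classical type introduced by Kanel' \cite{K}.

\begin{lemma}\label{lemH1}
If $K^{-1}\le v\le K$, then
\begin{align}
\frac d{dt}\int\Big(\frac{z^2}2-z\psi\Big)+c_K\|\phi_\xi\|^2&\le C_K\big(\cG+\|\psi_\xi\|\|\psi_{\xi\xi}\|+\tau^{-5/4}\big),\label{H1}\\
\frac d{dt}\|\psi_\xi\|^2+c_K\|\psi_{\xi\xi}\|^2&\le C_K\big(\cG+\|\phi_\xi\|^2+\|\phi_\xi\|^4\|\psi_\xi\|^2+\tau^{-5/4}\big).\label{H2}
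\end{align}
\end{lemma}
\begin{proof}
Let $r_4=(\dot X\rho-r_1)/\bv$. Then $D_t\ln(v/\bv)=\Sigma+r_4$, and $r_4(t,0)=0$ by Lemma \ref{lemint}(1). This is a transport equation with zero boundary value and right side in $L^2(0,T;H^1)$. Integration along its characteristics shows that $z$ has a trace at $\xi=0$, given by $sz(t,0)=\psi_\xi(t,0)/v_-$. By \eqref{pert},
\[
D_tz=(\Sigma+r_4)_\xi,\qquad D_t(z-\psi)=\pi_\xi+r_{4,\xi}+\sigma\dot X\rho+r_2 .
\]
Consequently,
\[
\frac d{dt}\int\Big(\frac{z^2}2-z\psi\Big)=\frac s2z(t,0)^2+\int z\big(\pi_\xi+r_{4,\xi}+\sigma\dot X\rho+r_2\big)+\int\psi_\xi(\Sigma+r_4).
\]
The boundary term is at most $C\|\psi_\xi\|\|\psi_{\xi\xi}\|$. Since $\pi_\xi=-\lambda(v)^2\phi_\xi+O(|\bv_\xi\phi|)$, we have $z\pi_\xi\le-c_K\phi_\xi^2+C_K\bv_\xi^2\phi^2$. Lemmas \ref{lemS} and \ref{lemint} give
\begin{equation}\label{src}
\|r_4\|_{H^1}^2+\|\dot X\rho\|^2+\|r_2\|^2\le C\big(\delta\dot X^2+\tau^{-5/4}\big).
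\end{equation}
Now \eqref{H1} follows from \eqref{Sig} and Young's inequality.

For \eqref{H2}, write the second equation of \eqref{pert} as $\psi_t=\psi_{\xi\xi}/v+J$, where
\[
|J|\le C_K\big(|Z_\xi|+|\phi_\xi\psi_\xi|+(|\bU_\xi|+|\bU_{\xi\xi}|)|\phi|+|\dot X|\rho+|r_2|\big).
\]
Since $\psi(t,0)=0$,
\[
\frac d{dt}\|\psi_\xi\|^2=-2\int\psi_t\psi_{\xi\xi}\le-c_K\|\psi_{\xi\xi}\|^2+C_K\|J\|^2 .
\]
We conclude with \eqref{Sig}, \eqref{src}, the bound $\|\phi_\xi\psi_\xi\|^2\le2\|\phi_\xi\|^2\|\psi_\xi\|\|\psi_{\xi\xi}\|$, and Young's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}
Take $\Lambda$ from Lemma \ref{main1} and assume $\e_1\le1$. Let $\cH=\int(z^2/2-z\psi)+\nu\|\psi_\xi\|^2$. For a small fixed $\nu>0$, Lemma \ref{lemH1} gives
\[
\frac{d\cH}{dt}+c_2\cD\le C_4(\cG+\tau^{-5/4}),\qquad c\|Z_\xi\|^2-C\|Z\|^2\le\cH\le C\|Z\|_{H^1}^2 .
\]
These constants do not involve $L$. Fix $\nu'>0$, independent of $L$, so small that $\nu'C_4\le c_1$ and $\cE+\nu'\cH\ge c\|Z\|_{H^1}^2$. By Lemma \ref{main1},
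\[
\frac d{dt}(\cE+\nu'\cH)+\nu'c_2\cD\le\big(CL^{-1}+C_L(\e_1+\ell^{-1/2})\big)\cD+C_L\tau^{-5/4}.
\]
Choose first $L$ large, and then $\e_1$ small and $\ell_0\ge2L$ large, so that the coefficient of $\cD$ on the right is at most $\nu'c_2/2$. Integrating in time and using $\int_0^\infty\tau^{-5/4}dt=4\ell^{-1/4}$ proves the proposition.\qed

\subsection{Proof of Proposition \ref{prop2}}
By Lemma \ref{main2}, we may apply Lemma \ref{lemH1} with $K$ independent of $N$. Put $H(t)=1+\|\psi_\xi(t)\|^2+\int_0^t\|\psi_{\xi\xi}\|^2$. Integrating \eqref{H1} and using Lemma \ref{main2} gives
\[
\|\phi_\xi(t)\|^2+\int_0^t\|\phi_\xi\|^2\le CH(t)^{1/2}.
\]
Inserting this in the integral of \eqref{H2} gives
\[
H(t)\le C+CH(t)^{1/2}+C\int_0^tH\,\|\psi_\xi\|^2 .
\]
Since $\int_0^T\|\psi_\xi\|^2\le K$, Gronwall's inequality yields $H\le C$. All quantities in \eqref{HN} are thus bounded by a constant $M_1$ that depends only on $\gamma$, $U_-$ and $M$. We take $M_1\ge1$ large enough to bound their initial values as well.\qed

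\appendix
\section{Global existence of the perturbed solution}\label{appA}
Let $[0,T_{\max})$ be the maximal interval of existence given by Proposition \ref{local}. On it $X$ is defined by \eqref{shift}, and $Z$ is continuous with values in $H^1$.

For Theorem \ref{thm1}, choose $\e_0\le\e_1/2$ and enlarge $\ell_0$ so that $C_0(\e_0^2+\ell_0^{-1/4})\le\e_1^2/4$. By Proposition \ref{prop1}, the bound $\|Z\|_{H^1}\le\e_1$ on $[0,T]$ improves to $\e_1/2$. By continuity it holds for all $T<T_{\max}$.

For Theorem \ref{thm2}, we may assume $\beta\ge\delta^{-3/2}$. Indeed, raising $\beta$ to $\delta^{-3/2}$ changes the step function in \eqref{large} by $O(\delta^{1/4})$ in $L^2$. This only replaces $M$ by $CM$, and the change in $\beta$ can be absorbed into $X$. Take $N=2M_1$ and the corresponding $\delta_0$. Then \eqref{HN} holds for small $T$, and Proposition \ref{prop2} extends it to all $T<T_{\max}$ by continuity.

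In both cases $1/v$ and $\|U-U_+\|_{H^1}$ stay bounded on bounded time intervals, so $T_{\max}=\infty$. We obtain \eqref{stab} in the first case, and in both cases
\begin{equation}\label{global}
\sup_{t\ge0}\big(\|Z\|_{H^1}+\|1/v\|_{L^\infty}\big)+\int_0^\infty\cD\,dt<\infty .
\end{equation}

\section{Time-asymptotic behavior}\label{appB}
Here constants may depend on the solution. By \eqref{global}, $\dot X\in L^2(0,\infty)$, and $\|Z\|_{L^\infty}^4\le C\cD$ is integrable in time. The estimates in the proof of Lemma \ref{lemH1} and \eqref{pert} give $\|Z_t\|^2\le C(\cD+\tau^{-5/4})$, which is also integrable. Hence $\|Z(t)-Z(t')\|\le C|t-t'|^{1/2}$. Interpolation with the $H^1$ bound gives
\[
\|Z(t)-Z(t')\|_{L^\infty}\le C|t-t'|^{1/4}.
\]
So $\|Z(t)\|_{L^\infty}$ is uniformly continuous and belongs to $L^4(0,\infty)$. It therefore tends to zero, and so does $\dot X$, by \eqref{Xbound}. Finally, $\bU$ differs from the superposition in \eqref{conv} by $(U^R-U^r)-(1-\Theta)(U^S-U^*)$. This tends to zero uniformly by Lemma \ref{lemR} and \eqref{left}. The proofs of Theorems \ref{thm1} and \ref{thm2} are complete.

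\section{The problem on the whole line}\label{appC}
For Theorem \ref{thm3}, set $v_-=v_*$, drop the layer and the factor $\Theta(\xi)$ in \eqref{ansatz}, and take all integrals over $\R$. The analogue of Proposition \ref{local} is classical \cite{K}.

In Lemma \ref{lemint} we now have $r_1=r_3=0$. The bound \eqref{left} holds on $(-\infty,\xi_1]$, where its right side has $L^1$ and $L^2$ norms $O(b^{-4})$. Also $|\hat r|\le C(|U^R_{\xi\xi}|+(v^R_\xi)^2)$, and $\bU=U^S$ for $\xi\ge\xi_1$. Hence parts (3)--(5) of the lemma and \eqref{Sig} remain true. The boundary enters the rest of the proof of Theorem \ref{thm1} only through boundary terms in Lemmas \ref{lement} and \ref{lemH1}, and these are now absent. Lemma \ref{main1}, Proposition \ref{prop1} and Appendices \ref{appA} and \ref{appB} therefore apply unchanged.\qed

\end{document}
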